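\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\mf}{\mathfrak}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\p}{\partial}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{On the dimension of the algebra of\\ mixed matter collineations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the local collineation algebras of an analytic mixed
stress-energy tensor are finite dimensional, then their dimension is at
most six. The tensor may have any Segre type and need not be diagonal. The
bound is attained by a spacetime obeying the dominant energy condition. For
smooth tensors in $n$ dimensions we give exact criteria for finiteness, with
the sharp bounds $\lfloor n^2/4\rfloor$ for tensors diagonal in a coordinate
system and $\lfloor 5n/3\rfloor$, on an open dense set, for tensors with
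distinct real eigenvalues. For general tensors the dimension can be finite
and yet exponentially large in $n$.
\end{abstract}

A vector field $\xi$ is a \emph{collineation} of a tensor if its flow leaves
the tensor unchanged \cite{katzin}. Killing vectors are the collineations of
the metric. \emph{Matter collineations} (MCs) \cite{carot,hall} are the
solutions of
\begin{equation}
\Lie_\xi \mathbf{T}=0 ,
\end{equation}
where $\Lie_\xi$ is the Lie derivative and the stress-energy tensor is given
by the field equations
\begin{equation}
T_{\mu\nu}=R_{\mu\nu}-\tfrac12 R g_{\mu\nu} .
\end{equation}
(We use the signature $-+++$ and set the coupling constant to one.) Raising
an index does not commute with $\Lie_\xi$, so $T_{\mu\nu}$, $T^{\mu\nu}$ and
$T^\mu_\nu$ lead to three notions of MC, as Hall \emph{et al.}\ \cite{hall}
observed.

The covariant problem is well understood. A non-degenerate $T_{\mu\nu}$ is a
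metric and has at most ten MCs \cite{carot,hall}, and Llosa \cite{llosa}
analysed the degenerate tensors rank by rank. Much less is known about the
mixed problem. Sharif and Ismaeel \cite{SI} found infinitely many mixed MCs
in static spherically symmetric spacetimes. Qadir and Saifullah \cite{QS}
proved that a mixed tensor which is diagonal in some coordinates has an
infinite dimensional algebra whenever one of these coordinates is absent from
its components. They also gave a tensor with a one dimensional algebra. The
closest result we know in differential geometry concerns almost complex
structures, that is, mixed tensors whose square is $-1$. In four dimensions
these have at most four symmetries when the image of the Nijenhuis tensor is
non-integrable; see Kruglikov \cite{krug}, who also describes the infinite
dimensional case. A Lorentzian stress-energy tensor is never of this type.

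This leaves two problems: (a) how large a finite dimensional algebra of mixed
MCs can be, for an arbitrary tensor; (b) exactly when the algebra is finite
dimensional. We solve (a) for all analytic tensors in four dimensions, where
the answer is six. We then solve (a) and (b), in any dimension, for the
diagonal tensors of Ref.~\cite{QS} and, at generic points, for tensors with
distinct real eigenvalues. Lastly, we show that no bound polynomial in the
dimension of the space holds for all tensors.

From here on, MC refers to the mixed form. We write $T$ for the matrix
$T^\mu_\nu$, $D\xi$ for the matrix $\xi^\mu_{,\nu}$, and $N(p)$ for the
dimension of the Lie algebra of germs of MCs at the point $p$. The MC
equations are
\begin{equation}\label{mc}
\xi^\rho T_{,\rho}+[T,D\xi]=0 .
\end{equation}
For any function $f$ and any vector field $\xi$,
\begin{equation}\label{prod}
\Lie_{f\xi}T=f\Lie_\xi T+[T,\xi\otimes df] .
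\end{equation}
Hence, if $\xi\neq0$ is an MC and $s$ is a non-constant function,
\begin{equation}\label{inf}
[T,\xi\otimes ds]=0\quad\Longrightarrow\quad
\phi(s)\,\xi\ \text{ is an MC for every function }\phi .
\end{equation}
For instance, a tensor with constant components has infinitely many MCs: take
for $\xi$ and $ds$ a constant eigenvector and eigencovector, possibly
complex, with the same eigenvalue.

We begin with four dimensions, taking $T$ and the MCs to be analytic. Suppose
that $N$ is finite everywhere and that $N\geq7$ at some point. We shall reach
a contradiction. The plan is to restrict first the abelian subalgebras, then
the solvable ones, and then to exclude the three algebras that survive. The
standard facts used about Lie algebras can be found in Refs.~\cite{jac,olver}.

Independent analytic germs stay independent at nearby points. So $N\geq7$ on
an open set, and the sets $\{N\leq k\}$ are closed. By Baire's theorem $N$ is
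bounded on a smaller open set, and it is constant near a point where it takes
its largest value there. We thus obtain a connected open set $U$ and a finite
dimensional Lie algebra of MCs on $U$ that contains every germ of an MC at
every point of $U$. Let $\mf g$ be its complexification, so that
$\dim\mf g\geq7$. We extend all objects holomorphically and allow complex
coordinates, always working near a real point of $U$. Every holomorphic MC
defined near such a point belongs to $\mf g$. A point of $U$ is called
\emph{generic} if it avoids the zeros of the finitely many non-zero analytic
functions that occur in the argument. We move to generic points whenever
necessary.

Suppose that linearly independent elements of $\mf g$ satisfy a non-trivial
linear relation whose coefficients are functions of a single function $s$.
Choose such a relation with the fewest terms and write it as
$\xi_0=\sum_{i=1}^k c_i(s)\xi_i$. The $c_i$ are not all constant, and by
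(\ref{prod}) the tensor $\sum c_i'\xi_i\otimes ds$ commutes with $T$. Then
$\sum F_i(s)\xi_i$ is an MC whenever $F_i'=\phi\,c_i'$ for some function
$\phi(s)$. By minimality this field vanishes only if all the $F_i$ vanish,
which forces $\phi=0$. We would have infinitely many independent MCs.
Therefore:

\medskip\noindent
(A) \emph{Linearly independent elements of $\mf g$ satisfy no non-trivial
linear relation whose coefficients depend on a single function. In
particular, no two of them are everywhere parallel.}
\medskip

Next let $\mf a\subset\mf g$ be an abelian subalgebra whose values at a
generic point span $r$ dimensions. Choose coordinates $(x,y)$ in which
$\p/\p x^1,\dots,\p/\p x^r$ belong to $\mf a$. Then $T$ depends only on $y$,
and $r\leq3$ because $T$ cannot be constant. If $\dim\mf a>r$, then $\mf a$
contains a field $f^i(y)\,\p/\p x^i$ with $f$ non-constant. The Jacobian of
$f$ has rank at most $\min(r,4-r)$, and by (A) its rank is not one. So $r=2$,
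and we may take $y^i=f^i$. Equation (\ref{mc}) for this field gives, in
$2\times2$ blocks,
\[
T=\begin{pmatrix}A(y)&B(y)\\0&A(y)\end{pmatrix} .
\]
A field $F^i(y)\,\p/\p x^i$ is now an MC exactly when $DF$ commutes with $A$.
If $A$ is scalar, every $F$ qualifies. Otherwise a constant linear change,
applied to both $x$ and $y$, makes $A^2_1\neq0$, so that the first basis
vector $\epsilon$ and $A\epsilon$ form a basis. By the Cayley--Hamilton
theorem, $[DF,A]\epsilon=0$ implies $[DF,A]A\epsilon=0$. The condition on $F$
therefore reduces to
\[
A^2_1\,\frac{\p F}{\p y^2}=(A-A^1_1)\,\frac{\p F}{\p y^1} .
\]
By the Cauchy--Kovalevskaya theorem this has a solution for arbitrary
analytic data on a line $y^2=\text{const}$. In both cases there are
infinitely many MCs. Therefore:

\medskip\noindent
(B) \emph{An abelian subalgebra of $\mf g$ has dimension at most three, and
the values of a basis of it are linearly independent at generic points.}
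\medskip

Now let $\mf a$ be abelian of dimension three, and let $\mf n$ be its
normalizer in $\mf g$. By (B) there are coordinates $(x^1,x^2,x^3,s)$ in
which $\mf a$ consists of the translations of $x$. The tensor and the
elements of $\mf n$ have the form
\[
T=\begin{pmatrix}A(s)&b(s)\\c(s)&\lambda(s)\end{pmatrix},\qquad
\xi=\bigl(Kx+u(s)\bigr)\cdot\p_x+\sigma(s)\,\p_s ,
\]
where $A$ and $K$ are $3\times3$ matrices and $K$ is constant. The field
$\xi$ acts on $\mf a$ by $-K$. By (B), $K=0$ only for $\xi\in\mf a$, so
$\mf n/\mf a$ is an algebra of matrices. Equations (\ref{mc}) become
\begin{align}
\sigma A'+[A,K]-u'\otimes c&=0 ,\label{n1}\\
\sigma b'+(A-\lambda)u'+(\sigma'-K)b&=0 ,\label{n2}\\
\sigma c'+cK-\sigma'c&=0 ,\label{n3}\\
\sigma\lambda'+c\,u'&=0 .\label{n4}
\end{align}
If $c\equiv0$, then $A-\lambda$ is generically invertible, since otherwise
there would be a solution with $K=0$, $\sigma=0$ and $u'\neq0$. In this case
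we make $b=0$ by an $s$-dependent translation of $x$, and (\ref{n2}) then
gives $u'=0$.

Let $\mathcal A$ be the space of matrices $K$ of the solutions with
$\sigma\equiv0$. For these solutions (\ref{mc}) says that $D\xi$ commutes
with $T$. The product of two such Jacobians is the Jacobian of
$(K_1K_2x+K_1u_2)\cdot\p_x$, so $\mathcal A$ is closed under matrix
multiplication. We claim that it contains no matrix $K=v\otimes\alpha$ of
rank one. If $c\equiv0$, then $u'=0$. If $c$ is not a multiple of $\alpha$,
apply (\ref{n1}) to a vector killed by $\alpha$ but not by $c$; this shows
that $u'$ is parallel to $v$. In both cases $\xi$, after subtraction of a
translation, is everywhere parallel to $v\cdot\p_x$, contrary to (A). If $c$
is a non-zero multiple of $\alpha$, then (\ref{n3}) and (\ref{n4}) give
$\alpha v=0$ and $\alpha u'=0$. After subtraction of a translation, $\xi$ is
then tangent to the planes $\ker\alpha$ and commutes with the translations
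along them, contrary to (B). This proves the claim.

Every non-zero nilpotent $3\times3$ matrix has a power of rank one. So
$\mathcal A$ has no non-zero nilpotent elements, and by Wedderburn's theorem
it is spanned by mutually annihilating projections. Each has rank at least
two, so there is at most one; call it $P$. The quotient of $\mf n/\mf a$ by
its ideal $\mathcal A$ is the algebra of the fields $\sigma\p_s$. By Lie's
classification of finite dimensional algebras of vector fields on a line,
this is isomorphic to a subalgebra of $\mf{sl}_2$. Hence
$\dim\mf n\leq3+1+3$.

If equality held, Levi's theorem would give
$\mf n/\mf a=\mf{sl}_2\oplus\C P$. The elements of $\mf{sl}_2$ with
$\sigma(s_0)=0$, for generic $s_0$, form a Borel subalgebra. If $c\equiv0$,
this subalgebra commutes with $A(s_0)$ by (\ref{n1}). Then so does all of
$\mf{sl}_2$, because a highest weight vector of weight zero is invariant.
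Equations (\ref{n1}) and (\ref{n4}) now make $T$ constant, which is
impossible. If $c\not\equiv0$, take the standard semisimple element of the
Borel subalgebra, for which $\sigma'(s_0)=\pm2$. By (\ref{n3}) its matrix $K$
has an eigenvalue $\pm2$, so $\mf{sl}_2$ acts irreducibly on $\mf a$. Schur's
lemma makes $P$ the identity, whereas (\ref{n3}) gives $cP=0$. Therefore:

\medskip\noindent
(C) \emph{The normalizer of a three dimensional abelian subalgebra of
$\mf g$ has dimension at most six.}
\medskip

Let $\mf b\subset\mf g$ be solvable and let $\mf a$ be a maximal abelian
ideal of $\mf b$. Then $\mf a$ is its own centralizer in $\mf b$; otherwise
Lie's theorem would provide a larger abelian ideal inside the centralizer. So
$\mf b/\mf a$ acts faithfully on $\mf a$, by triangular matrices. If
$\dim\mf a\leq2$, this gives $\dim\mf b\leq5$. If $\dim\mf a=3$, then (C)
applies. When $\dim\mf b=6$, the solvable algebra $\mf b/\mf a$ must contain
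$P$ and map onto a Borel subalgebra of $\mf{sl}_2$. The latter has no centre,
while $P$ is central because $[K,P]$ is a traceless multiple of $P$.
Therefore:

\medskip\noindent
(D) \emph{A solvable subalgebra $\mf b$ of $\mf g$ has dimension at most six.
In the case of equality, every maximal abelian ideal $\mf a$ is three
dimensional, the corresponding fields $\sigma\p_s$ form a non-abelian
algebra, and the centre of $\mf b/\mf a$ is spanned by a projection of rank
at least two.}
\medskip

Write $\mf g=\mf s\ltimes\mf r$, with $\mf s$ semisimple and $\mf r$ the
radical. By (D), $\mf s\neq0$, and the dimensions of $\mf r$ and of a Borel
subalgebra of $\mf s$ add up to at most six. So $\mf s$ is $\mf{sl}_3$,
$\mf{sp}_4$, or a sum of at most three copies of $\mf{sl}_2$. The algebra
$\mf{sp}_4$ contains $\mf{gl}_2\ltimes\C^3$ and is excluded by (C). If
$\mf s=\mf{sl}_2\oplus\mf{sl}_2$, then $\mf r$ has dimension one or two.
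Either it contains a non-zero element commuting with $\mf s$, or
$\mf g=\mf{sl}_2\oplus(\mf{sl}_2\ltimes\C^2)$. In the latter case $\C^2$ and
a nilpotent element of the first summand span an abelian algebra whose
normalizer has dimension seven, contrary to (C).

If $\mf s=\mf{sl}_2=\gen{e_+,h,e_-}$, then $\dim\mf r=4$. We list the
possibilities by the dimensions of the irreducible $\mf s$-modules in
$\mf r$.
\begin{itemize}
\item $4$ or $2+2$. All weights are odd, so $\mf r$ is abelian, contrary to
(B).
\item $3+1$. The three dimensional module is isomorphic to its exterior
square, so it is an ideal of $\mf g$. Being solvable and irreducible it is
abelian, contrary to (C).
\item $1+1+1+1$. Take $\mf b=\gen{h,e_+}\oplus\mf r$, and let $\mf a$ be
spanned by $e_+$ and a maximal abelian ideal of $\mf r$. Then $h$ is central
in $\mf b/\mf a$ and acts on $\mf a$ with rank one, contrary to (D).
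\item $2+1+1$. Here $\mf r=\gen{v_+,v_-}\oplus\mf r_0$, where the subalgebra
$\mf r_0$ commutes with $\mf s$ and acts on $\gen{v_+,v_-}$ by scalars. Put
$z=[v_+,v_-]\in\mf r_0$. If $z=0$, the kernel of this action contains a one
dimensional ideal of $\mf r_0$. With $v_\pm$ it spans an abelian ideal of
$\mf g$, contrary to (C). So $\mf r_0=\gen{z,w}$. The element
$z\in[\mf r,\mf r]$ acts nilpotently, and hence commutes with $v_\pm$. If $w$
did too, $\gen{e_+,v_+,z,w}$ would be abelian, contrary to (B). So we can
normalize $[w,v_\pm]=v_\pm$ and $[w,z]=2z$.
\end{itemize}
Thus $\mf g$ contains one of the algebras
\begin{equation}\label{three}
\gen{e_+,h,e_-,w}\ltimes\gen{v_+,v_-,z},\qquad
\mf{sl}_2\oplus\mf{sl}_2\oplus\C z,\qquad \mf{sl}_3 .
\end{equation}
Call it $\mf k$, and let $\mf k_p$ consist of its elements that vanish at a
generic point $p$. By (\ref{mc}), $T(p)$ commutes with the action of
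$\mf k_p$ on the tangent space. The tangent space of the orbit is the
submodule $\mf k/\mf k_p$. The action on the quotient by this submodule is
trivial, because nearby orbits have the same dimension.

Take the first algebra in (\ref{three}). Apply (D) to the span $\mf b$ of all
the generators except $e_-$, with $\mf a=\gen{e_+,v_+,z}$. Some element of
$\mf m=[\mf b,\mf b]=\gen{e_+,v_+,v_-,z}$ has $\sigma\neq0$, so $\mf m$ acts
simply transitively near $p$. Then $\mf b\cap\mf k_p$ is a complement of
$\mf m$ in $\mf b$. It is abelian and has non-zero weights on $\mf m$, so it
is a Cartan subalgebra of $\mf b$. After an inner automorphism we may take it
to be $\gen{h,w}$. The weights of $e_\pm$, $v_\pm$ and $z$ are non-zero and
distinct. Hence $\mf k_p=\gen{h,w,e_-}$, and $T(p)$ is diagonal in the basis
$e_+,v_+,v_-,z$. It commutes with $e_-$, so its eigenvalues on $v_+$ and
$v_-$ agree. Consequently it commutes with $\operatorname{ad}e_+$ on $\mf m$.
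Identify a neighbourhood of $p$ with a piece of the Lie group of $\mf m$, so
that $T$ is left invariant. The left invariant field $E$ corresponding to
$e_+$ is then an MC. The dual left invariant form kills $[\mf m,\mf m]$, so
it is closed, say equal to $ds$. As $E\otimes ds$ commutes with $T$,
(\ref{inf}) gives a contradiction.

For the second algebra, $\dim\mf k_p\geq3$, and $\mf k_p$ contains neither
$z$ nor a simple summand. If $\mf k_p$ is not solvable, it contains the graph
of an isomorphism between the two summands. Such a graph is a maximal
subalgebra of $\mf{sl}_2\oplus\mf{sl}_2$, so it is all of $\mf k_p$. The
orbits of $\mf{sl}_2\oplus\mf{sl}_2$ are then hypersurfaces
$s=\text{const}$, on whose tangent spaces $\mf k_p$ acts irreducibly, and $z$
is an invariant transversal vector. By Schur's lemma $z\otimes ds$ commutes
with $T$, and (\ref{inf}) applies again.

If instead $\mf k_p$ is solvable, it projects injectively into a sum of two
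Borel subalgebras. Let $\ell_1$ and $\ell_2$ be their nilpotent lines. The
image either properly contains $\ell_1\oplus\ell_2$, or meets it in a line
and maps onto the two dimensional quotient by it. In the second case that
line is stable under both diagonal generators, so it is $\ell_1$ or $\ell_2$.
In both cases $[\mf k_p,\mf k_p]$ meets one of the summands in a nilpotent
line. This line depends analytically on the generic point $p$. In a suitable
standard basis of the summand we obtain a relation $e_++sh-s^2e_-=0$ between
vector fields, for some function $s$, contrary to (A).

There remains $\mf k=\mf{sl}_3$, with $\dim\mf k_p\geq4$. Let $E_{ij}$ be the
matrix units, $\mf t$ the diagonal subalgebra and $\mf u$ the strictly upper
triangular one. By (A) the fields $E_{31}$ and $E_{32}$ are independent at
$p$. Every vector of $\C^3$ is killed by a non-zero combination of these two
matrices. So $\mf k_p$ does not contain the annihilator
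$\mf{sl}_2\ltimes\C^2$ of a vector nor, in the same way, that of a covector.
The proper irreducible subalgebras of $\mf{sl}_3$ are three dimensional, so
$\mf k_p$ lies in the stabilizer $\mf{gl}_2\ltimes\C^2$ of a line or a plane.
If it is not solvable, it is therefore conjugate to $\mf{gl}_2$. If it is
solvable, we may take it inside $\mf t+\mf u$. It then either contains
$\mf u$, or maps onto $\mf t$ and contains a conjugate of $\mf t$. Up to
automorphisms the possibilities are
\[
\mf t+\gen{E_{12},E_{21}},\qquad \mf t+\gen{E_{12},E_{13}},\qquad
\mf t+\mf u,\qquad \mf t_1+\mf u ,
\]
where $\mf t_1$ is a line in $\mf t$.

In the first two cases the action is transitive and the four weights on
$\mf k/\mf k_p$ are distinct. This module is
$\gen{E_{31},E_{32}}\oplus\gen{E_{13},E_{23}}$ in the first case and
$\gen{E_{31},E_{32}}\oplus\gen{E_{21},E_{23}}$ in the second. The two vectors
of each pair are linked by $E_{12}$ or $E_{13}$, so $T(p)$ is scalar on each
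plane. Each plane together with $\mf k_p$ spans a subalgebra, and so defines
an invariant foliation. In coordinates adapted to both foliations $T$ is
constant, which is impossible.

In the last two cases $E_{31}$ generates the $\mf k_p$-module
$\mf k/\mf k_p$. For $\mf k_p=\mf t+\mf u$ the orbits are hypersurfaces
$s=\text{const}$, and the weights on the tangent space are zero and three
distinct roots. So $T$ is diagonalizable and is scalar along the orbits. If
it has a second eigenvalue, take $\p_s$ along the corresponding eigenvector.
Then $T=\operatorname{diag}(\lambda,\lambda,\lambda,\mu)$ depends only on
$s$, and every field $F(x)\cdot\p_x$ is an MC.

For $\mf k_p=\mf t_1+\mf u$ the action is transitive, and an invariant tensor
is determined by the image of $E_{31}$. This image has the same
$\mf t_1$-weight as $E_{31}$. It can have a component along $E_{32}$,
$E_{21}$ or $\mf t/\mf t_1$ only if $\mf t_1$ commutes with $E_{21}$,
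$E_{32}$ or $E_{31}$, respectively. If none of these holds, $T$ is a constant
scalar. Otherwise exactly one holds, and the invariant tensors form a space
of dimension at most two. In the three cases $\mf k_p$ is, respectively, the
stabilizer of a non-zero tangent vector of the projective plane, of a tangent
vector of the dual plane, or of a covector of the projective plane. So our
manifold is locally, with its action, a tangent or cotangent bundle. In
natural coordinates these bundles carry the non-scalar tensors
\[
\frac{\p}{\p y^i}\otimes dx^i\qquad\text{and}\qquad
y_i\frac{\p}{\p y_i}\otimes y_j\,dx^j ,
\]
which are preserved by the lift of every local vector field of the base.
Since $T$ is a constant combination of such a tensor and the identity, it has
infinitely many MCs. All three algebras (\ref{three}) are now excluded, so
$N\geq7$ is impossible.

To see that six is attained by a spacetime, put
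\[
\omega^0=dt-y\,dx,\quad \omega^1=dx,\quad \omega^2=dy-z\,dx,\quad
\omega^3=dz ,
\]
and consider on $\R^4$ the metric
\begin{equation}\label{engel}
g=-3(\omega^0)^2+(\omega^1)^2+(\omega^2)^2+(\omega^3)^2 .
\end{equation}
The only non-zero brackets of the dual frame are $[e_3,e_1]=e_2$ and
$[e_2,e_1]=e_0$, so this is a left invariant metric on the Engel group. The
Ricci tensor is diagonal in this frame. A bracket $[e_i,e_j]=e_k$ contributes
$g_{kk}/(2g_{ii}g_{jj})$ to $R^k_k$, and the opposite amount to $R^i_i$ and
$R^j_j$ (no sums). In the order $0,1,2,3$ we get
\[
R^\mu_\nu=\operatorname{diag}\bigl(-\tfrac32,\,1,\,2,\,-\tfrac12\bigr),\qquad
T^\mu_\nu=\operatorname{diag}\bigl(-2,\,\tfrac12,\,\tfrac32,\,-1\bigr) .
\]
The energy density, $2$, exceeds the modulus of each pressure, so the
dominant energy condition holds. The eigenvalues are constant and distinct,
so a smooth field is an MC exactly when it rescales each $\omega^\mu$. This
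means that $\xi^x=\xi^x(x)$, $\xi^z=\xi^z(z)$, $\xi^y=\xi^y(x,y)$,
$\xi^t=\xi^t(x,t)$ and
\[
\xi^z=\xi^y_{,x}+z\,(\xi^y_{,y}-\xi^x_{,x}),\qquad
\xi^y=\xi^t_{,x}+y\,(\xi^t_{,t}-\xi^x_{,x}) .
\]
The first equation makes $\xi^y_{,x}$ and $\xi^y_{,y}-\xi^x_{,x}$ constant,
so $\xi^x$, $\xi^y$ and $\xi^z$ are affine. The second determines $\xi^t$ up
to a constant. Near every point the solutions are spanned by
\begin{equation}
\begin{aligned}
\mathbf X_1&=\p_t, &\qquad \mathbf X_4&=\p_z+x\p_y+\tfrac12x^2\p_t,\\
\mathbf X_2&=\p_x, & \mathbf X_5&=x\p_x+y\p_y+2t\p_t,\\
\mathbf X_3&=\p_y+x\p_t, & \mathbf X_6&=z\p_z+y\p_y+t\p_t .
\end{aligned}
\end{equation}
The first four are Killing vectors, while $\mathbf X_5$ and $\mathbf X_6$ are
not even conformal. We have proved the main result.

\medskip\noindent
(I) \emph{Let $T^\mu_\nu$ be an analytic tensor of any algebraic type on a
four dimensional manifold. If its algebra of germs of analytic MCs is finite
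dimensional at every point, then it has dimension at most six at every point.
The stress-energy tensor of the spacetime (\ref{engel}) attains this bound.}
\medskip

Applied to open subsets, this says that seven independent analytic MCs on a
connected region force $N=\infty$ on a dense subset of the region.

The coordinate components of the tensor of (\ref{engel}) do not involve $t$
or $x$. So the theorem of Ref.~\cite{QS} does not extend to tensors that are
diagonal only in a frame, and a stationary spacetime can have a finite
algebra. A static one cannot. In coordinates adapted to it, $\p_t\otimes dt$
commutes with $T$, and (\ref{inf}) applies whether or not the spatial part of
$T$ is diagonal.

We turn to spaces of dimension $n\geq2$. From now on tensors and MCs need
only be smooth. First let $T$ be diagonal in a coordinate system, as in
Ref.~\cite{QS}. Suppose that it has $k$ distinct eigenvalues
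$\lambda=(\lambda_1,\dots,\lambda_k)$ at each point, with constant
multiplicities $m_1\geq\dots\geq m_k$. (This holds near each point of an open
dense set.) Group the coordinates into the corresponding blocks
$x_1,\dots,x_k$. On a coordinate box, equations (\ref{mc}) say that
\begin{equation}\label{diag}
\xi=\xi_1(x_1)+\dots+\xi_k(x_k),\qquad d\lambda(\xi)=0 ,
\end{equation}
where $\xi_a$ has components only in the block $a$. Suppose that a single
non-zero field $\xi_a(x_a)$ satisfies $d\lambda(\xi_a)=0$ on an open set.
Straighten it by a change of the coordinates $x_a$. The tensor stays diagonal
and becomes independent of one coordinate, so $N=\infty$ there by
(\ref{inf}).

Assume that this happens on no open set. Then $k\geq2$. Moreover, an MC on a
box that vanishes on a smaller box vanishes identically. Indeed, letting
$x_a$ vary freely while the other blocks stay in the smaller box gives
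$d\lambda(\xi_a)=0$, and hence $\xi_a=0$.

Let $G_0$ be any finite dimensional space of MCs on a box. We construct
subspaces $G_0\supset G_1\supset\cdots$ and boxes
$B_0\supset B_1\supset\cdots$ such that on $B_j$ the spaces
\[
V^j_a(x_a)=\{\xi_a(x_a):\xi\in G_j\}
\]
have constant dimensions, at most $\max(m_a-j,0)$. Constancy can always be
arranged by shrinking the box. If $V_a^j\neq0$, our assumption shows that
$d\lambda$ is non-zero on $V_a^j$ over an open dense subset of $B_j$. Choose
$p$ in all these subsets, and let $G_{j+1}$ consist of the elements of $G_j$
that vanish at $p$. For such an element, evaluate (\ref{diag}) at a point
that differs from $p$ only in the block $a$. We find that $\xi_a(x_a)$ lies
in the kernel of $d\lambda$ at that point. So, near $p$, $V^{j+1}_a$ is a
proper subspace of each non-zero $V_a^j$, and the construction continues.

The values of $G_j$ at $p$ lie in the kernel of $d\lambda$ on
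$\bigoplus_aV^j_a$. Hence, for $j<m_2$,
\[
\dim G_j-\dim G_{j+1}\leq\sum_a\max(m_a-j,0)-1 .
\]
On $B_{m_2}$ an element of $G_{m_2}$ reduces to its part $\xi_1$, so it is
zero by our assumption. Summing over $j=0,\dots,m_2-1$ bounds $\dim G_0$, and
gives at every point
\begin{equation}\label{bound}
N\leq m_1m_2+\sum_{a\geq3}\tfrac12m_a(m_a+1)\leq m_1(n-m_1)\leq
\lfloor n^2/4\rfloor .
\end{equation}

For sharpness take two blocks with $\lambda_2=\lambda_1+1$. If $n=2m$, let
the blocks be $x,y\in\R^m$ and put $\lambda_1=x\cdot y$. If $n=2m+1$, add a
coordinate $x^0$ to the first block and put $\lambda_1=x\cdot y+x^0$. No
non-zero field belonging to one block annihilates $\lambda_1$ on an open set.
Every linear (respectively affine) transformation of $y$ is compensated by a
linear transformation of the first block. This gives $m^2$ (respectively
$m^2+m$) MCs, which is $\lfloor n^2/4\rfloor$. These two functions, and the
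count $m_1m_2$ for the motions of a function of two points, are familiar from
the theory of physical structures \cite{mikh}. We obtain a converse to the
theorem of Ref.~\cite{QS}, together with a sharp bound.

\medskip\noindent
(II) \emph{Let a smooth mixed tensor in $n\geq2$ dimensions be diagonal in a
coordinate system, with eigenvalues of constant multiplicities. Then
$N=\infty$ at some point if and only if, on some open set, there are
coordinates in which the tensor is diagonal and independent of one
coordinate. Otherwise (\ref{bound}) holds at every point. The value
$\lfloor n^2/4\rfloor$ is attained for every $n$.}
\medskip

For distinct eigenvalues (\ref{bound}) gives $N\leq n-1$. This is attained by
$\lambda_a=a+x^1+\dots+x^n$, whose MCs are the translations preserving
$x^1+\dots+x^n$. Here the Jacobian of the eigenvalues has rank one. So in
four dimensions a non-zero finite algebra does not require this rank to be
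three, contrary to a remark in Ref.~\cite{QS}.

Next let $T$ have $n\geq3$ distinct real eigenvalues, without being
necessarily diagonal in any coordinates. Let $e_i$ be a frame of eigenvectors
and $\omega^i$ its dual, and write
$d\omega^k=\sum_{i<j}c^k_{ij}\,\omega^i\wedge\omega^j$, with $c^k_{ij}$ skew
in $i,j$. Only the displayed sums are taken. A field is an MC exactly when it
annihilates the eigenvalues and $\Lie_\xi\omega^i=a_i\omega^i$ for some
functions $a_i$. Exterior differentiation gives
\begin{equation}\label{da}
da_k\wedge\omega^k=\sum_{i<j}\bigl(\xi(c^k_{ij})+(a_i+a_j-a_k)c^k_{ij}\bigr)
\,\omega^i\wedge\omega^j .
\end{equation}
For distinct $i,j,k$, and for each eigenvalue $\lambda$, this and
$\Lie_\xi d\lambda=0$ yield the relations
\begin{equation}\label{rel}
\xi(c^k_{ij})+(a_i+a_j-a_k)c^k_{ij}=0,\qquad
\xi(e_i\lambda)+a_i\,e_i\lambda=0 .
\end{equation}

Suppose that on an open set one of the $a_i$, say $a_1$, has coefficient zero
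in all these relations. Then $\omega^1\wedge d\omega^1=0$, so $\omega^1$ is
proportional to some $dx^1$. Complete $x^1$ to a coordinate system by first
integrals of $e_1$. For $j\neq1$ the bracket $[\p_1,e_j]$ lies in
$\gen{e_1,e_j}$ and annihilates $x^1$, so it is parallel to $e_j$. Thus
$\p_1$ preserves all the eigendirections and eigenvalues. It is an MC, and
(\ref{inf}) applies with $s=x^1$.

If there is no such open set, then near each point $p$ of an open dense set
every $a_i$ occurs with non-zero coefficient in some relation. Consider the
$2n$ unknowns $\omega^i(\xi)$ and $a_i$. The equations
$\Lie_\xi\omega^i=a_i\omega^i$ express the derivatives of $\omega^i(\xi)$
linearly in the unknowns. Equation (\ref{da}) does the same for $e_ja_k$ with
$j\neq k$. The remaining derivative $e_ia_i$ is found by solving a relation
for $a_i$ and applying $e_i$. So an MC is determined by the values of the
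unknowns at $p$. If $\xi(p)=0$, the relations become homogeneous equations
for the $a_i(p)$. Each involves at most three of them, and together they
involve all. By repeatedly choosing a relation that contains a new $a_i$, we
find at least $\lceil n/3\rceil$ independent ones. Hence
$N(p)\leq2n-\lceil n/3\rceil=\lfloor5n/3\rfloor$.

For sharpness, form a group of dimension $n$ as a product of three
dimensional Heisenberg groups and at most one further factor, which is the
Engel group or the five dimensional Heisenberg group. Take a left invariant
$T$ that is diagonal in the standard basis, with distinct eigenvalues. Every
$a_i$ occurs in a relation. The three kinds of factor have $2$, $2$ and $3$
independent diagonal derivations, respectively. The automorphisms they
generate preserve $T$, and with the left translations they give
$n+\lfloor2n/3\rfloor$ MCs. This proves the following.

\medskip\noindent
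(III) \emph{Let a smooth mixed tensor in $n\geq3$ dimensions have $n$
distinct real eigenvalues. If on some open set there are coordinates in which
$\p_1$ is an eigenvector, $dx^1$ is an eigencovector and the tensor is
independent of $x^1$, then $N=\infty$ there. Otherwise
$N\leq\lfloor5n/3\rfloor$ on an open dense set. This value is attained for
every $n$.}
\medskip

In view of (II), (III) and the bound $n(n+1)/2$ for a non-degenerate
symmetric covariant tensor, one might expect a quadratic bound for all mixed
tensors. The following example shows that there is none. Its source of growth
is the rational normal curve, which Doubrov and Zelenko \cite{DZ} used to
construct distributions with exponentially many symmetries. The count by
symmetric polynomials is taken from the work of Feigin, Stoyanovsky and
Loktev \cite{SF,FL}. What we add is the realization by one diagonalizable
tensor.

Let $n\geq6$ and $m=\lfloor n/3\rfloor-1$. Take coordinates $\tau,s,z\in\R$
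and $x,y,w\in\R^m$, together with $n-3m-3$ spare coordinates. Put
\[
v(s)=(1,s,\dots,s^{m-1}),\qquad \theta_1=dz-y\cdot dx,\qquad
\theta_2=v\cdot dy-w\cdot dx .
\]
Let $f_0,f_1,\dots$ be the list consisting of $s$, the $x^i$, the spare
coordinates and $w\cdot v$. Put $\mu=\sum_j\tau^jf_j$ and, on the set where
$\mu\neq\tau$, define
\begin{equation}\label{fib}
T=\mu\,\mathrm{Id}+(\tau-\mu)\,\p_\tau\otimes
(d\tau-\theta_1-\tau\theta_2) .
\end{equation}
This has the algebraic type of a perfect fluid, with the eigenvalue $\tau$ on
$\p_\tau$ and the eigenvalue $\mu$ on a complementary hyperplane. An MC
annihilates $\tau$ and preserves the direction of $\p_\tau$, so it has no
$\tau$ component and does not depend on $\tau$. Comparing powers of $\tau$,
the remaining conditions are $\xi(f_j)=0$ and
$\Lie_\xi\theta_1=\Lie_\xi\theta_2=0$. Their general solution is
\[
\xi=u(x)\,\p_z+\nabla u\cdot\p_y+\bigl((D^2u)\,v\bigr)\cdot\p_w,\qquad
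D^2u\bigl(v(s),v(s)\bigr)=0 .
\]
The last equation is polynomial in $s$, so it holds for all $s$.

At any point, the derivative $D^du$ is faithfully represented by the
polynomial $D^du\bigl(v(s_1),\dots,v(s_d)\bigr)$. This is symmetric and has
degree at most $m-1$ in each variable, and every such polynomial represents a
symmetric $d$-linear form. The equation for $u$ says that it vanishes when
two variables coincide. It is then divisible by
$\Delta=\prod_{i<j}(s_i-s_j)$, and the quotient, being skew, is divisible by
$\Delta$ again. So it equals $\Delta^2Q$, where $Q$ is symmetric and has
degree at most $m+1-2d$ in each variable. In particular $D^du=0$ for
$2d>m+1$, and every smooth solution is a polynomial. Conversely, each $Q$
gives a homogeneous solution of degree $d$. Hence
\[
N=\sum_{0\leq 2d\leq m+1}\binom{m+1-d}{d}=F_{m+2} ,
\]
where $F_1=F_2=1,\ F_3=2,\dots$ are the Fibonacci numbers. We have shown:

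\medskip\noindent
(IV) \emph{For each $n\geq6$ there is an analytic diagonalizable mixed tensor
in $n$ dimensions, with two eigenvalues, whose algebra of germs of smooth MCs
has dimension exactly $F_{\lfloor n/3\rfloor+1}$ at every point. The largest
finite dimension therefore grows at least exponentially with $n$.}
\medskip

For example, $n=48$ gives $1597$ MCs, while a metric in this dimension has at
most $1176$ Killing vectors.

We close with the limits of these results. The proof of (I) uses analyticity,
notably in the complexification and in the Cauchy--Kovalevskaya theorem. For
smooth tensors in four dimensions we have a bound only in the cases covered
by (II) and (III). The extremal example for (I) is the stress-energy tensor
of a spacetime. The examples in $n$ dimensions are given only as tensors, and
we do not claim that they solve the field equations for some metric. It
remains open whether the Einstein tensor of a Lorentzian metric can have a
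finite but exponentially large algebra of mixed MCs.

\end{document}
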